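\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\II}{\mathbb I}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IF}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\AEx}{\mathrm{AE}}
\newcommand{\DD}[1]{\mathrm{DD}^{#1}\mathrm{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}

\title[Failure of general position in absolute retracts]{Failure of general position in\\ absolute retracts whose points are $Z_n$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that for any $n\ge k\ge 3$ there is a compact absolute retract which has the disjoint $(k-1)$-cells property and all of whose points are $Z_n$-sets, but which fails the disjoint $k$-cells property. Thus the disjoint disks property and the vanishing of local homology up to any prescribed degree do not suffice to separate even two $3$-cells. This answers in the negative the finite-range form of the problem, open since the 1981 work of Daverman and Walsh, whether local homology controls general position in ANRs with the disjoint disks property. The case $n=\infty$ remains open.
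\end{abstract}
\maketitle

The idea of recognizing a manifold by its general position properties goes back to the work of Cannon, Edwards and Toru\'nczyk in the 1970s. For manifolds modeled on the Hilbert cube $Q$ it led to the following characterization, due to Toru\'nczyk \cite{To80} and to Daverman and Walsh \cite{DW} (see also \cite{KV}).

\begin{theorem}[Toru\'nczyk-Daverman-Walsh]\label{TDW}
For a locally compact ANR $Z$ the following conditions are equivalent:
\begin{enumerate}
\item $Z$ is a $Q$-manifold;
\item $Z$ has $\DD{k}$ for every $k$;
\item $Z$ has $\DD{2}$ and the disjoint \v Cech carriers property.
\end{enumerate}
\end{theorem}

A metric space $Z$ has the {\em disjoint $k$-cells property} (briefly, $\DD{k}$) if any two maps $\II^k\to Z$, where $\II=[0,1]$, can be approximated by maps with disjoint images. The {\em disjoint \v Cech carriers property} is the homological analogue: any two homology classes of open pairs in $Z$ are carried by disjoint compact pairs. A closed set $A\subset Z$ is a {\em $Z_n$-set} if each map $\II^n\to Z$ can be approximated by maps missing $A$. If a point $z$ of an ANR $Z$ is a $Z_n$-set, then the local homology groups $H_i(Z,Z\setminus\{z\})$ vanish for $i\le n$, see \cite{BCK}.

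It has been unknown since \cite{DW} whether the condition on carriers in Theorem~\ref{TDW} can be replaced by the vanishing of local homology; for versions of this question see \cite[\S13]{BCK} and \cite[Problems 3 and 4]{BV}. There is evidence in its favor. By a theorem of Bryant \cite{Bry}, a generalized $n$-manifold with $\DD2$, $n\ge5$, has $\DD k$ whenever $2k<n$. Also, the known compact absolute retracts with trivial local homology which are not Hilbert cubes already fail $\DD2$, see \cite{DW}, \cite{BV}. This suggests the finite-range form of the question: does a compact ANR with $\DD2$ have $\DD k$ as soon as its points are $Z_n$-sets for a sufficiently large $n=n(k)$? Our main result says that no such $n$ exists, even for $k=3$.

\begin{theorem}\label{main}
For any integers $n\ge k\ge3$ there is a compact metrizable absolute retract $Z$ such that
\begin{enumerate}
\item each point of $Z$ is a $Z_n$-set;
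\item $Z$ has $\DD{k-1}$;
\item for all integers $\ell,d\ge0$ some map $\II^{k+\ell}\to Z\times\II^\ell$ cannot be approximated by maps whose images have dimension $\le d$.
\end{enumerate}
In particular, $Z$ fails $\DD k$, and $Z\times\II^\ell$ fails $\DD{k+\ell}$ for every $\ell$.
\end{theorem}

The last assertion follows from (3), because in a compact ANR with $\DD q$ each map of $\II^q$ can be approximated by embeddings \cite{To80}. We stress that $Z$ depends on $n$. So Theorem~\ref{main} does not decide the original question, in which local homology vanishes in all degrees at once.

The obstruction to general position comes from cohomological dimension theory. By a {\em compactum} we mean a compact metrizable space. For a prime $p$ we write $H^*_c$ for the sheaf cohomology with compact supports and coefficients in $\IF_p$, and $\dim_p$ for the cohomological dimension over $\IF_p$. A compactum $X$ with $\dim_pX\le m$ will be called {\em $m$-reducible} if there is a finite-dimensional $\sigma$-compact set $S\subset X$ such that $\dim_pF<m$ for each compact set $F\subset X\setminus S$.

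\begin{theorem}\label{compactum}
For each odd prime $p$ and each $m\ge2$ there is a compactum $X$ with $\dim_pX\le m$ which is not $m$-reducible.
\end{theorem}

This is deduced in Section~\ref{s:red} from theorems of Dranishnikov and of Ravenel and Wilson. Theorem~\ref{main} is obtained by combining it with the following realization theorem, whose proof occupies Sections~\ref{s:moore}--\ref{s:pf}.

\begin{theorem}\label{real}
Let $3\le k\le n\le m$ and let $p>n$ be a prime. Each compactum $X$ with $\dim_pX\le m$ embeds into a compact metrizable absolute retract $Z$ which satisfies conditions \textup{(1)} and \textup{(2)} of Theorem~\ref{main}, and which also satisfies \textup{(3)} if $X$ is not $m$-reducible.
\end{theorem}

Homology is singular and has integer coefficients unless others are shown. We use \cite{Hu} for the theory of retracts and \cite{Bre}, \cite{Dr} for cohomological dimension.

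\section{Compacta that are not $m$-reducible}\label{s:red}

For a CW complex $K$ and a compactum $X$ we write $K\in\AEx(X)$ if each map from a closed subset of $X$ to $K$ extends over $X$. The inequality $\dim_pX\le m$ is equivalent to $K(\IF_p,m)\in\AEx(X)$, and also to the vanishing of $H_c^{m+1}(U)$ for all open $U\subset X$.

We need two known results. The first comes from Dranishnikov's construction of infinite-dimensional compacta of finite cohomological dimension, see \cite[\S5]{Dr} and \cite[Theorem 3.1]{CD}. The second is due to Ravenel and Wilson \cite{RW}.

\begin{lemma}\label{Dran}
Let $K,P$ be countable CW complexes and $h_*$ be a generalized homology theory with $\tilde h_*(K)=0$ and $\tilde h_*(P)\ne0$. Then there is a compactum $X$ such that $K\in\AEx(X)$ and $P\notin\AEx(X)$.
\end{lemma}

\begin{lemma}\label{RW}
Let $h_*$ be the Morava $K$-theory of height $q\ge1$ at an odd prime $p$. Then $\tilde h_*(K(\IF_p,q))\ne0$ and $\tilde h_*(K(\IF_p,q+1))=0$.
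\end{lemma}

\begin{proof}[Proof of Theorem~\ref{compactum}]
Let $K$ be a countable complex of type $K(\IF_p,m-1)$. The join $S^d*K$ is an iterated suspension of $K$. So for every $d\ge1$ Lemmas~\ref{Dran} and~\ref{RW} give a compactum $X_d$ with $\dim_pX_d\le m$ and $S^d*K\notin\AEx(X_d)$. The next claim is a variant of Dydak's union theorem \cite{Dy}.

\begin{claim}\label{union}
If $S\subset X_d$ is $\sigma$-compact and $\dim S\le d$, then $X_d\setminus S$ contains a compact set $F$ with $\dim_pF=m$.
\end{claim}

\begin{proof}
Assuming the contrary, we shall extend an arbitrary map $\varphi:A\to S^d*K$ defined on a closed set $A\subset X_d$. In join coordinates $\varphi=(1-t)\varphi_0+t\varphi_1$, where $t:A\to\II$, $\varphi_0:\{t<1\}\to S^d$ and $\varphi_1:\{t>0\}\to K$. Put $A_0=\{t\le\frac23\}$ and $A_1=\{t\ge\frac13\}$.

Consider the complete metric space of maps $X_d\to D^{d+1}$ extending $\varphi_0|A_0$. Those which omit the value $0$ on a given compact set of dimension $\le d$ form a dense open subset. By the Baire Theorem, some extension omits $0$ on $S$. Normalizing it, we extend $\varphi_0|A_0$ to a map $\psi_0:G_0\to S^d$ on an open set $G_0\supset A_0\cup S$.

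The compact set $F=X_d\setminus G_0$ misses $S$, so $K\in\AEx(F)$ by our assumption. Hence $\varphi_1|A_1$ extends over $A_1\cup F$, and then to a map $\psi_1:\bar G_1\to K$, where $G_1$ is an open neighborhood of $A_1\cup F$.

The function $t'=\max\{0,\min\{1,3t-1\}\}$ equals $0$ on $A\setminus G_1$ and $1$ on $A\setminus G_0$. Since $G_0\cup G_1=X_d$, it extends to a function $s:X_d\to\II$ equal to $0$ outside $G_1$ and to $1$ outside $G_0$. The map $(1-s)\psi_0+s\psi_1:X_d\to S^d*K$ extends the map $(1-t')\varphi_0+t'\varphi_1$, which is homotopic to $\varphi$. By the Homotopy Extension Theorem, $\varphi$ extends over $X_d$ too. This contradicts the choice of $X_d$.
\end{proof}

Let $X$ be the one-point compactification of the topological sum of the spaces $X_d$. By the countable sum theorem, $\dim_pX\le m$. If $S\subset X$ is $\sigma$-compact and $\dim S\le d$, apply Claim~\ref{union} to $S\cap X_d$. We see that $X$ is not $m$-reducible.
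\end{proof}

\section{Realizing cohomology by a system of spaces}\label{s:moore}

Until the end of Section~\ref{s:pf} we fix $k,n,m,p$ and $X$ as in Theorem~\ref{real}. We regard $X$ as a subset of the convex set $Q=\prod_{i\ge1}[0,2^{-i}]\subset\ell_2$. By a {\em ball} we mean an open ball $B(y,r)$ of the metric space $Q$; it is convex.

A pair of spaces $(P,P')$ is {\em $q$-connected} if for $0\le i\le q$ each map $(D^i,S^{i-1})\to(P,P')$ is homotopic rel $S^{i-1}$ to a map into $P'$. The aim of this section is to prove

\begin{lemma}\label{system}
There are a space $E$ and open sets $E(U)\subset E$, indexed by the open sets $U\subset Q$, such that
\begin{enumerate}
\item $E(Q)=E$, $E(U\cap U')=E(U)\cap E(U')$, and $E(\bigcup_aU_a)=\bigcup_aE(U_a)$ for each directed family $(U_a)$;
\item for $i\le p$ there are isomorphisms $\tilde H_i(E(U))\cong H_c^{m+k-1-i}(U\cap X)$, natural with respect to inclusions of open sets;
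\item each $E(U)$ is non-empty and $(k-2)$-connected;
\item the pair $\big(E(\bigcup_aU_a),\bigcup_aE(U_a)\big)$ is $p$-connected for each non-empty family $(U_a)$ of open sets;
\item the pair $\big(E(U),E(U\setminus\{y\})\big)$ is $n$-connected for each $y\in U$.
\end{enumerate}
\end{lemma}

We start with Eilenberg-MacLane spaces, which are functorial, and remove their unwanted homology in low degrees by a mapping telescope. This way of splitting a suspension into eigenspaces is classical, see \cite{Hol}, \cite{CS}.

\begin{proof}
Let $V$ be a chain complex of vector spaces over $\IF_p$, concentrated in positive degrees. Denote by $K(V)$ the simplicial vector space assigned to $V$ by the Dold-Kan correspondence, and also its geometric realization. It has a single vertex, and $\pi_iK(V)=H_i(V)$. The functor $K$ is exact and preserves intersections and directed unions of subcomplexes.

Fix an integer $g$ which is a primitive root modulo $p$, and let $\gamma$ be the automorphism of $K(V)$ given by multiplication by $g$. Then $\gamma^{p-1}=\id$. If $H$ is a $p$-primary torsion abelian group with an automorphism $\gamma$ such that $\gamma^{p-1}=\id$, then
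$$H=H^{(1)}\oplus\dots\oplus H^{(p-1)},$$
where $\gamma$ acts on $H^{(j)}$ as the $p$-adic $(p-1)$th root of unity congruent to $g^j$. The endomorphism $\gamma-g^j$ is locally nilpotent on $H^{(j)}$ and bijective on the other summands. The functor $H\mapsto H^{(1)}$ is exact.

For a non-empty simplicial subset $R\subset K(V)$ let $\tilde\IZ[R]$ be the reduced free simplicial abelian group on $R$. The inclusion extends to a homomorphism $\tilde\IZ[R]\to K(V)$, which induces a homomorphism
$$\varepsilon:\tilde H_i(R)\to H_i(V).$$
For $R=K(V)$ it is a left inverse of the Hurewicz homomorphism.

\begin{claim}\label{weight}
The groups $\tilde H_i(K(V))$ are $p$-primary torsion, and the homomorphism $\varepsilon:\tilde H_i(K(V))^{(1)}\to H_i(V)$ is bijective for $i<p$.
\end{claim}

\begin{proof}
Passing to directed unions, we can assume that $V$ is finite-dimensional. Since $V$ is chain homotopy equivalent to its homology, we can also assume that its differential is zero. Then $K(V)$ is a finite product of spaces $K(\IF_p,j)$, $j\ge1$, and its reduced homology groups are finite $p$-groups.

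By Cartan's computation \cite{Car}, the algebra $H^*(K(V);\IF_p)$ is generated by the images of the fundamental classes $\iota$ of the factors under Steenrod operations. In degrees $<p$ it is therefore spanned by monomials in the classes $\iota$ and their Bocksteins $\beta\iota$. Such a monomial has length $l<p$, and $\gamma^*$ multiplies it by $g^l$. This eigenvalue equals $g$ only for $l=1$. Consequently,
$$\dim H_i(K(V);\IF_p)^{(1)}\le\dim V_i+\dim V_{i-1}\quad\mbox{for }0<i<p.$$
The image of the Hurewicz homomorphism lies in $\tilde H_i(K(V))^{(1)}$. So this group is isomorphic to $V_i\oplus G_i$, where $G_i$ is the kernel of $\varepsilon$ on it. By the Universal Coefficients Formula,
$$\dim H_i(K(V);\IF_p)^{(1)}\ge\dim V_i+\dim(G_i/pG_i)+\dim V_{i-1}.$$
Thus $G_i/pG_i=0$ and hence $G_i=0$.
\end{proof}

Since $\dim_pX\le m$, the constant sheaf $\IF_p$ on $X$ has a resolution
$$0\to\IF_p\to\A^0\to\dots\to\A^m\to0$$
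by soft sheaves of vector spaces, see \cite[II.16]{Bre}. For an open set $U\subset Q$ let $V(U)$ be the chain complex whose $i$th term consists of the sections of $\A^{m+k-2-i}$ over $X$ with support in $U$. It is concentrated in degrees $\ge k-2\ge1$, and
$$H_i(V(U))=H_c^{m+k-2-i}(U\cap X).$$
Clearly, $V(U\cap U')=V(U)\cap V(U')$. The softness of the sheaves and the compactness of supports imply that $V(\bigcup_aU_a)=\sum_aV(U_a)$.

\begin{claim}\label{cover}
Let $(U_a)$ be a non-empty family of open sets with union $U$, and let $R=\bigcup_aK(V(U_a))$. Then the groups $\tilde H_i(R)$ are $p$-primary torsion, and $\varepsilon:\tilde H_i(R)^{(1)}\to H_i(V(U))$ is bijective for $i<p$.
\end{claim}

\begin{proof}
It suffices to treat finite families $U_1,\dots,U_s$. For $s=1$ this is Claim~\ref{weight}. For $s>1$ put $U'=\bigcup_{a<s}U_a$, $R'=\bigcup_{a<s}K(V(U_a))$ and $R''=K(V(U_s))$. Then $R'\cap R''=\bigcup_{a<s}K(V(U_a\cap U_s))$, so the inductive hypothesis applies to $R'$, $R''$ and $R'\cap R''$. The exact sequence
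$$0\to\tilde\IZ[R'\cap R'']\to\tilde\IZ[R']\oplus\tilde\IZ[R'']\to\tilde\IZ[R]\to0$$
shows that $\tilde H_*(R)$ is $p$-primary torsion. It maps equivariantly to the sequence obtained by applying $K$ to the exact sequence
$$0\to V(U'\cap U_s)\to V(U')\oplus V(U_s)\to V(U)\to0.$$
Pass to the long exact sequences, take the summands $(\cdot)^{(1)}$, and apply the Five Lemma.
\end{proof}

Let $R$ be a non-empty $\gamma$-invariant subcomplex of $K(V(Q))$. Its reduced suspension $\Sigma R=S^1\wedge R$ is simply connected. Using fixed cellular maps of the suspension coordinate, form the self-maps $e_j=\Sigma\gamma-g^j\cdot\id$ of $\Sigma R$, and put $e=e_2\circ\dots\circ e_{p-1}$. The map $e$ is cellular and commutes strictly with the inclusions of invariant subcomplexes. Let $\Theta(R)$ be the mapping telescope of the sequence
$$\Sigma R\xrightarrow{e}\Sigma R\xrightarrow{e}\cdots.$$
It is a simply connected CW complex, and $\Theta$ preserves unions and intersections. If $\tilde H_*(R)$ is $p$-primary torsion, then $e_*$ is bijective on the first summand and locally nilpotent on the others. This gives natural isomorphisms
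\begin{equation}\label{tel}
\tilde H_{i+1}(\Theta(R))\cong\tilde H_i(R)^{(1)}.
\end{equation}

Put $E_0(U)=\Theta(K(V(U)))$ and $E=E_0(Q)$. Each subcomplex of $E$ has a standard open neighborhood, obtained by successively adding radial collars of width $\frac12$ in the remaining cells, see \cite[Appendix]{Hat}. This neighborhood deformation retracts onto the subcomplex, and its formation commutes with unions and intersections of subcomplexes. Let $E(U)$ be the standard neighborhood of $E_0(U)$.

Condition (1) holds by the construction, and (2) follows from (\ref{tel}) and Claim~\ref{weight}. Since $H_c^j(U\cap X)=0$ for $j>m$, condition (3) follows from (2) and the Hurewicz Theorem. By (\ref{tel}) and Claims~\ref{weight} and~\ref{cover}, the inclusion in (4) induces isomorphisms of $H_i$ for $i\le p$. Both spaces are simply connected, so the relative Hurewicz Theorem gives (4).

Finally, the map $H_c^j((U\setminus\{y\})\cap X)\to H^j_c(U\cap X)$ is bijective for $j\ge2$, and $m+k-1-i\ge2$ for $i\le n$. By (2), the inclusion in (5) induces isomorphisms of $H_i$ for $i\le n$, and (5) follows in the same way.
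\end{proof}

\section{Labelled maps}\label{s:lab}

For $\delta>0$ consider the set
$$M_\delta=\{(y,e)\in Q\times E:e\in E(B(y,\delta))\}.$$
It is open. Indeed, if $(y,e)\in M_\delta$, then $e\in E(B(y,\delta'))$ for some $\delta'<\delta$ by Lemma~\ref{system}(1), and $B(y,\delta-\delta')\times E(B(y,\delta'))\subset M_\delta$.

\begin{lemma}\label{conn}
Let $C\subset Q$ be a non-empty convex open set, $W\subset C$ be open, and $P=C\times E(W)$. Then the pair $(P,P\cap M_\delta)$ is $p$-connected for every $\delta>0$.
\end{lemma}

\begin{proof}
The projection $P\to E(W)$ is a homotopy equivalence. It maps $P\cap M_\delta$ onto $E'=\bigcup_{y\in C}E(W\cap B(y,\delta))$, and the pair $(E(W),E')$ is $p$-connected by Lemma~\ref{system}(4). It remains to check that $P\cap M_\delta\to E'$ is a weak homotopy equivalence.

The fibers of this map are convex. Indeed, $B(y_0,\delta)\cap B(y_1,\delta)\subset B(y,\delta)$ for each $y\in[y_0,y_1]$, and $E(\cdot)$ preserves finite intersections. Now take maps $\mu:D^i\to E'$ and $f:S^{i-1}\to C$ with $(f,\mu)(S^{i-1})\subset M_\delta$. Since $M_\delta$ is open, any extension $D^i\to C$ of $f$ gives a lift of $\mu$ near $S^{i-1}$. Near each interior point a lift is given by a constant map to $C$. A partition of unity glues these to a lift of $\mu$ extending $(f,\mu|S^{i-1})$, as required.
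\end{proof}

By a {\em labelled map} on a compactum $L$ we mean a pair $(f,\lambda)$ of maps $f:L\to Q$ and $\lambda:L\times[0,\infty)\to E$, $\lambda:(x,t)\mapsto\lambda_t(x)$, such that for every $\delta>0$
$$(f,\lambda_t)(L)\subset M_\delta\quad\mbox{for all sufficiently large }t.$$
We say that it {\em lies over} an open set $U$ if $f(L)\subset U$. In this case $\lambda_t(L)\subset E(U)$ for all large $t$. Labelled maps can be restricted, composed with maps into $L$, and glued along closed subsets.

\begin{lemma}\label{ext}
Let $(L,L')$ be a compact polyhedral pair with $\dim L\le p$, let $C$ be a ball and $W\subset C$ be open. Let $(f,\lambda)$ be a labelled map on $L'$ over $C$. Assume that $\lambda_t(L')\subset E(W)$ for all $t\ge t_0$, and that $\lambda_{t_0}$ extends to a map $\mu:L\to E(W)$. Then $(f,\lambda)$ extends to a labelled map on $L$ over $C$ such that $\lambda_{t_0}=\mu$ and $\lambda_t(L)\subset E(W)$ for all $t\ge t_0$.
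\end{lemma}

\begin{proof}
Choose a ball $C'$, concentric with $C$ and of smaller radius, such that $f(L')\subset C'$ and $E(C')$ contains $\mu(L)$ and all the sets $\lambda_t(L')$, $t\ge t_0$. This is possible by Lemma~\ref{system}(1): any $C'\supset f(L')$ works for large $t$, and what remains is a compact subset of $E(C)$. Replacing $W$ by $W\cap C'$, we can assume that $W\subset C'$.

Fix $\delta_0>0$ such that $3\delta_0$ is less than the difference of the two radii, and put $\delta_j=2^{-j}\delta_0$. Choose numbers $t_0<t_1<\cdots$ tending to infinity such that $(f,\lambda_t)(L')\subset M_{\delta_j}$ whenever $j\ge1$ and $t\ge t_j$.

We shall construct a homotopy $\varphi_t=(f_t,\lambda_t):L\to Q\times E(W)$, $t\ge t_0$, which equals $(f,\lambda_t)$ on $L'$, such that $\lambda_{t_0}=\mu$, $f_{t_1}(L)\subset C'$, and for every $j\ge1$
\begin{enumerate}
\item $\varphi_{t_j}(L)\subset M_{\delta_j}$;
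\item $\varphi_t(L)\subset M_{3\delta_j}$ and $\|f_t-f_{t_j}\|\le3\delta_j$ for $t\in[t_j,t_{j+1}]$.
\end{enumerate}

Let $f_{t_0}:L\to C'$ be any extension of $f$. Assume that $\varphi_{t_j}$ has been constructed. If $j=0$, take any triangulation of $(L,L')$ and put $C_\tau=C'$ for each simplex $\tau$. If $j\ge1$, take a triangulation such that $\diam f_{t_j}(\tau)<\delta_j$ for each simplex $\tau$, and let $C_\tau$ be the open $\delta_j$-neighborhood in $Q$ of the convex hull of $f_{t_j}(\tau)$. In both cases put
$$P_\tau=C_\tau\times E(W\cap C_\tau).$$
Then $P_{\tau'}\subset P_\tau$ for each face $\tau'$ of $\tau$, and $\varphi_{t_j}(\tau)\subset P_\tau$. If $\tau\subset L'$, then the prescribed homotopy maps $\tau\times[t_j,t_{j+1}]$ into $P_\tau$ and $\tau\times\{t_{j+1}\}$ into $M_{\delta_{j+1}}$.

We achieve the same for the other simplices by induction on their dimension. At the inductive step $\varphi$ is already defined on the disk
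$$(\tau\times\{t_j\})\cup(\partial\tau\times[t_j,t_{j+1}])$$
of dimension $\le p$. It sends this disk into $P_\tau$ and its boundary into $M_{\delta_{j+1}}$. By Lemma~\ref{conn}, it extends to a map $\tau\times[t_j,t_{j+1}]\to P_\tau$ sending $\tau\times\{t_{j+1}\}$ into $M_{\delta_{j+1}}$. For $j\ge1$ any two points of $C_\tau$ are at distance $<3\delta_j$, which gives (2). This completes the construction.

By (2), the maps $f_t$ converge uniformly to an extension $\bar f$ of $f$, and $\|\bar f-f_{t_j}\|\le6\delta_j$ for $j\ge1$. Since $6\delta_1=3\delta_0$, we get $\bar f(L)\subset C$. For $j\ge1$, $t\in[t_j,t_{j+1}]$ and $x\in L$ we have
$$\lambda_t(x)\in E\big(B(f_t(x),3\delta_j)\big)\subset E\big(B(\bar f(x),12\delta_j)\big).$$
After extending $\lambda$ over $L\times[0,t_0]$ by the Homotopy Extension Theorem, we obtain the required labelled map $(\bar f,\lambda)$.
\end{proof}

\begin{lemma}\label{moves}
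Let $C$ be a ball.
\begin{enumerate}
\item For $0\le i\le k-2$, each labelled map on $S^i$ over $C$ extends to a labelled map on $D^{i+1}$ over $C$.
\item For each $\zeta\in H_{k-1}(E(C))$ there is a labelled map $(f,\lambda)$ on $S^{k-1}$ over $C$ such that $\lambda_t$ represents $\zeta$ for all large $t$.
\item Let $0\le i\le n$, let $(f,\lambda)$ be a labelled map over $C$ on the lower hemisphere $D^i_-$ of $\partial D^{i+1}$, and let $y\in C\setminus f(\partial D^i_-)$. Then $(f,\lambda)$ extends to a labelled map on $D^{i+1}$ over $C$ such that the image of the upper hemisphere $D^i_+$ in $Q$ misses $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $E(C)$ is $(k-2)$-connected, and so all classes in $H_{k-1}(E(C))$ are spherical. Hence (1) and (2) follow from Lemma~\ref{ext} with $W=C$, where in the second case $L'=\emptyset$.

To prove (3), choose $\eta>0$ such that $B(y,2\eta)\subset C$ and the open set $W=\{x\in C:\|x-y\|>2\eta\}$ contains $f(\partial D^i_-)$. Find $t_0$ such that $\lambda_t(D^i_-)\subset E(C)$ and $\lambda_t(\partial D^i_-)\subset E(W)$ for all $t\ge t_0$. By Lemma~\ref{system}(5), the map $\lambda_{t_0}$ extends to a map $\mu:D^{i+1}\to E(C)$ with $\mu(D^i_+)\subset E(C\setminus\{y\})$. By Lemma~\ref{system}(1), after decreasing $\eta$ we have $\mu(D^i_+)\subset E(W)$.

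Lemma~\ref{ext} extends $(f,\lambda)|\partial D^i_-$ to a labelled map $(f',\lambda')$ on $D^i_+$ over $C$ such that $\lambda'_{t_0}=\mu|D^i_+$ and $\lambda'_t(D^i_+)\subset E(W)$ for $t\ge t_0$. Since points are $Z$-sets in $Q$, there is a map $r:Q\to Q\setminus\{y\}$ which moves points by less than $\eta$ and is the identity outside $B(y,\eta)$.

The pair $(rf',\lambda')$ is still a labelled map over $C$. Indeed, for all large $t$ and all $x$ with $f'(x)\in B(y,\eta)$ we have
$$\lambda'_t(x)\in E\big(W\cap B(f'(x),\eta)\big)=E(\emptyset),$$
and $E(\emptyset)$ is contained in every set $E(U)$. At the other points $rf'=f'$.

The labelled maps $(f,\lambda)$ and $(rf',\lambda')$ agree on the equator. They form a labelled map on $\partial D^{i+1}$ whose labels lie in $E(C)$ for $t\ge t_0$ and coincide with $\mu$ for $t=t_0$. Another application of Lemma~\ref{ext}, with $W=C$, extends it over $D^{i+1}$. Here we use that $i+1\le n+1\le p$.
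\end{proof}

Fix a countable base $\B$ of $Q$ consisting of balls.

\begin{lemma}\label{N}
There are compact ANRs $L_1\subset L_2\subset\cdots$ with direct limit $N$, a map $\sigma:N\to Q$, and homomorphisms
$$\Lambda_U:H_{k-1}(\sigma^{-1}(U))\to H^m_c(U\cap X),$$
natural with respect to inclusions of open sets $U\subset Q$, such that for every $C\in\B$
\begin{enumerate}
\item the space $\sigma^{-1}(C)$ is non-empty and $(k-2)$-connected;
\item each element of $H^m_c(C\cap X)$ equals $\Lambda_C[u]$ for some map $u:S^{k-1}\to\sigma^{-1}(C)$;
\item the pair $\big(\sigma^{-1}(C),\sigma^{-1}(C\setminus\{y\})\big)$ is $n$-connected for each $y\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct the spaces $L_j$ together with compatible labelled maps $(\sigma,\lambda)$ on them. These determine $\Lambda_U$ as follows. A compact subset of $\sigma^{-1}(U)$ lies in some $L_j$, so $\lambda_t$ maps it into $E(U)$ for all large $t$. This gives a natural homomorphism $H_{k-1}(\sigma^{-1}(U))\to H_{k-1}(E(U))$, and the latter group is $H^m_c(U\cap X)$ by Lemma~\ref{system}(2).

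Let $L_1$ be a point with a constant label in $E(\emptyset)$. By Lemma~\ref{moves}, a compact ANR $L$ with a labelled map $(\sigma,\lambda)$ can be enlarged in the following three ways, where $C\in\B$.
\begin{itemize}
\item[(a)] Given $u:S^i\to L\cap\sigma^{-1}(C)$ with $i\le k-2$, extend the labelled map induced by $u$ over $D^{i+1}$, and attach this disk to $L$ by $u$.
\item[(b)] Given $\zeta\in H^m_c(C\cap X)$, add a disjoint labelled sphere over $C$ representing $\zeta$.
\item[(c)] Given $u:D^i_-\to L\cap\sigma^{-1}(C)$ with $i\le n$ and a point $y\in C\setminus\sigma u(\partial D^i_-)$, extend the induced labelled map as in Lemma~\ref{moves}(3), and attach $D^{i+1}$ to $L$ by $u$.
\end{itemize}
By the Borsuk-Whitehead adjunction theorem, the result is again a compact ANR with a labelled map.

Operation (c) makes $u$ homotopic rel $\partial D^i_-$, inside $\sigma^{-1}(C)$, to a map missing $\sigma^{-1}(y')$ for all $y'$ in a neighborhood of $y$. So, for fixed $C$ and $u$, countably many operations (c) serve all points $y\in C\setminus\sigma u(\partial D^i_-)$. The groups $H^m_c(C\cap X)$ are countable, being \v Cech cohomology groups of pairs of compacta with finite coefficients.

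As soon as $L_j$ is constructed, choose countable dense sets in the spaces of maps $u$ occurring in (a) and (c) for $L=L_j$, for all $C\in\B$ and all admissible $i$. This gives countably many operations to be performed. By a diagonal enumeration we arrange that each of them, and each operation (b), is performed at some later step.

Then (2) holds, and in particular $\sigma^{-1}(C)\ne\emptyset$. Any map of a sphere or a disk into $\sigma^{-1}(C)$ has its image in some ANR $L_j$. In the dimensions under consideration it is therefore joined to one of the chosen maps by an arbitrarily small homotopy. If the boundary of the disk misses $\sigma^{-1}(y)$, it does so throughout a sufficiently small homotopy. This proves (1) and (3).
\end{proof}

\section{Proof of Theorem~\ref{real}}\label{s:pf}

The space $Z$ will be a compact model of the mapping cylinder of $\sigma$. Consider the locally compact separable metrizable space
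$$T=\bigcup_{j\ge1}L_j\times[j,\infty)\times Q,$$
the product of $Q$ and the telescope of the sequence $(L_j)$. Let $T\cup\{\infty\}$ be its one-point compactification, and put
$$Z=\big\{\big((x,t,q),\sigma(x)\big):(x,t,q)\in T\big\}\cup(\{\infty\}\times Q)\subset(T\cup\{\infty\})\times Q.$$
This is a compactum. We identify its first part with $T$ and denote the second part by $Y$. We identify $Y$ with $Q$, so that $X\subset Y\subset Z$. The second projection is a retraction $\rho:Z\to Y$.

The coordinate $t$ extends to a continuous {\em height} function $t:Z\to[1,\infty]$ with $t^{-1}(\infty)=Y$. Each point $z\in Z$ can be {\em raised} to any height $s\in[t(z),\infty]$: for $s<\infty$ we replace its coordinate $t$ by $s$, and for $s=\infty$ we take $\rho(z)$. The result depends continuously on $(z,s)$ and has the same image under $\rho$ as $z$.

\begin{claim}
$Z$ is an absolute retract.
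\end{claim}

\begin{proof}
Let $Z_j=Y\cup\{(x,t,q)\in T:x\in L_j\}$. This space is obtained by attaching the compact ANR $\bigcup_{i\le j}L_i\times[i,\infty]\times Q$ to $Y$ along $L_j\times\{\infty\}\times Q$. So $Z_j$ is an ANR.

Choose a continuous function $\alpha_j:[1,\infty]\to[1,\infty]$ such that $\alpha_j(t)\ge t$ for all $t$, $\alpha_j(t)=t$ for $t\le j$, and $\alpha_j(t)=\infty$ for $t\ge j+1$. Gradually raising each point $z$ to the height $\alpha_j(t(z))$ deforms $Z$ into $Z_j$. The diameters of the tracks tend to zero uniformly as $j\to\infty$. By Hanner's domination theorem, $Z$ is an ANR. Raising all points to the height $\infty$ deforms $Z$ onto $Y$, so $Z$ is contractible.
\end{proof}

For an open set $U\subset Y$ and $j\ge1$ put
$$O_j(U)=\{z\in Z:\rho(z)\in U,\ t(z)>j\}.$$
The sets $O_j(C)$, $C\in\B$, contain a neighborhood base at each point of $Y$. The set $O_j(U)$ deformation retracts onto $U$. The projection
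\begin{equation}\label{proj}
O_j(U)\setminus Y\to\sigma^{-1}(U),\qquad(x,t,q)\mapsto x,
\end{equation}
is a weak homotopy equivalence. Indeed, each compact subset of $\sigma^{-1}(U)$ lies in some $L_i$ and so lifts to all sufficiently large heights, and each compact subset of $O_j(U)\setminus Y$ can be raised to any sufficiently large constant height. Finally, for a closed set $A\subset Y$ we have the open cover
\begin{equation}\label{MV}
O_j(U)\setminus A=\big(O_j(U)\setminus Y\big)\cup O_j(U\setminus A),
\end{equation}
whose two members meet in $O_j(U\setminus A)\setminus Y$.

We shall use the Eells-Kuiper criterion, see \cite[\S2]{To78}: a closed subset $A$ of an ANR is a $Z_q$-set if each point of $A$ has a base of open neighborhoods $O$ such that the pair $(O,O\setminus A)$ is $q$-connected.

\begin{claim}
Each point of $Z$ is a $Z_n$-set.
\end{claim}

\begin{proof}
For points of the open set $T$ this holds because $T$ has the factor $Q$. Let $y\in Y$ and $y\in C\in\B$. By Lemma~\ref{N}(3) and (\ref{proj}), the pair
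$$\big(O_j(C)\setminus Y,\;O_j(C\setminus\{y\})\setminus Y\big)$$
is $n$-connected. Homotopy pushouts preserve the connectivity of maps. So (\ref{MV}) implies that the pair $\big(O_j(C)\setminus\{y\},O_j(C\setminus\{y\})\big)$ is $n$-connected too.

The space $O_j(C\setminus\{y\})$ is homotopy equivalent to $C\setminus\{y\}$, which is contractible since $\{y\}$ is a $Z$-set in the convex set $C$. Hence $O_j(C)\setminus\{y\}$ is $n$-connected. As $O_j(C)$ is contractible, the criterion applies.
\end{proof}

\begin{claim}
$Z$ has $\DD{k-1}$.
\end{claim}

\begin{proof}
For $C\in\B$ the space $O_j(C)$ is contractible, and $O_j(C)\setminus Y$ is non-empty and $(k-2)$-connected by Lemma~\ref{N}(1) and (\ref{proj}). So $Y$ is a $Z_{k-1}$-set. Any two maps $\II^{k-1}\to Z$ can therefore be approximated by maps into $T$. Their images are then made disjoint by giving a far coordinate of the factor $Q$ two different constant values.
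\end{proof}

The next claim completes the proof of Theorem~\ref{real}.

\begin{claim}
Assume that for some $\ell,d\ge0$ each map $\II^{k+\ell}\to Z\times\II^\ell$ can be approximated by maps whose images have dimension $\le d$. Then $X$ is $m$-reducible.
\end{claim}

\begin{proof}
Write $O(U)=O_1(U)$, and let $c$ be the center of $\II^\ell$. Using (\ref{proj}), we regard $\Lambda_U$ as defined on $H_{k-1}(O(U)\setminus Y)$.

Let $C\in\B$ and $\zeta\in H^m_c(C\cap X)$. By Lemma~\ref{N}(2) and the contractibility of $O(C)$, there is a map
$$v:(D^k,S^{k-1})\to(O(C),O(C)\setminus Y)$$
such that the class $a=[v|S^{k-1}]$ satisfies $\Lambda_C(a)=\zeta$. Consider the map of pairs
$$v\times\id:\big(D^k\times\II^\ell,\partial(D^k\times\II^\ell)\big)\to\big(O(C)\times\II^\ell,\;(O(C)\times\II^\ell)\setminus(Y\times\{c\})\big).$$
Both members of the second pair are open in the ANR $Z\times\II^\ell$. By our assumption, $v\times\id$ is homotopic as a map of pairs to a map $w_{C,\zeta}$ whose image has dimension $\le d$.

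Let $S$ be the set of those $x\in X$ for which $(x,c)$ lies in the image of some map $w_{C,\zeta}$. There are only countably many pairs $(C,\zeta)$, so $S$ is $\sigma$-compact and $\dim S\le d$. Fix a compact set $F\subset X\setminus S$. We must show that $\dim_pF<m$.

Let $C,\zeta,v,a$ be as above. The map $w_{C,\zeta}$ misses $F\times\{c\}$, so $v\times\id$ represents zero in the group
$$H_{k+\ell}\big(O(C)\times\II^\ell,(O(C)\times\II^\ell)\setminus(F\times\{c\})\big)\cong H_k(O(C),O(C)\setminus F).$$
This K\"unneth isomorphism sends $[v\times\id]$ to $[v]$. Thus $[v]=0$, and the class $a$ vanishes in $H_{k-1}(O(C)\setminus F)$. Consider the Mayer-Vietoris sequence of the cover (\ref{MV}) for $A=F$:
$$H_{k-1}(O(C\setminus F)\setminus Y)\to H_{k-1}(O(C)\setminus Y)\oplus H_{k-1}(O(C\setminus F))\to H_{k-1}(O(C)\setminus F).$$
The second map sends $(a,0)$ to zero, so $a$ comes from $H_{k-1}(O(C\setminus F)\setminus Y)$. By the naturality of $\Lambda$, the class $\zeta$ comes from $H^m_c((C\setminus F)\cap X)$.

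Since $\zeta$ was arbitrary, the first map in the exact sequence
$$H^m_c((C\setminus F)\cap X)\to H^m_c(C\cap X)\to H^m_c(C\cap F)\to H_c^{m+1}((C\setminus F)\cap X)=0$$
is surjective. Hence $H^m_c(C\cap F)=0$ for every $C\in\B$.

As $\dim_pF\le m$, the Mayer-Vietoris sequence for compact supports shows that the map
$$H^m_c(U\cap F)\oplus H^m_c(U'\cap F)\to H^m_c((U\cup U')\cap F)$$
is surjective for all open $U,U'\subset Q$. So $H^m_c(U\cap F)=0$ whenever $U$ is a finite union of members of $\B$. Passing to direct limits, we get the same for every open $U$. This means that $\dim_pF<m$.
\end{proof}

\section{Open Problems}

Our construction uses a prime $p>n$. In degree $p$ monomials of length $p$ enter the eigenspace considered in Claim~\ref{weight}, and Lemma~\ref{ext} is proved only for polyhedra of dimension $\le p$. The first problem asks whether this restriction is essential.

\begin{problem}
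Does Theorem~\ref{real} hold for every prime $p$, regardless of $n$?
\end{problem}

The limit case of Theorem~\ref{main}, which is the original question, is left open.

\begin{problem}
Let $Z$ be a compact absolute retract with $\DD2$ whose points are $Z_n$-sets for all $n$. Is $Z$ homeomorphic to $Q$? Does it at least have $\DD3$?
\end{problem}

By Theorem~\ref{main}, a proof of even the second assertion would have to use the vanishing of local homology in arbitrarily high degrees.

\end{document}
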